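\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\mdeg}{\mathbf{deg}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
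\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\spe}{\mathrm{sp}}

\title[$\Z$-modular data of imprimitive spetsial groups]{Tilting modules, fixed points and the $\Z$-modular data of all imprimitive spetsial reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This article attaches a braided fusion category to every family of unipotent characters of the groups $G(d,1,n)$ and $G(d,d,n)$, which are the imprimitive spetsial complex reflection groups, and computes its $S$-matrix completely. These characters were introduced by Malle \cite{Ma}, together with their families, their Frobenius eigenvalues and a Fourier transform. The Verlinde numbers of such a transform can be negative, so that modular categories do not suffice to explain it.

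Lusztig \cite{Lu} had treated the dihedral groups. For cyclic groups, a categorification was found by Bonnaf\'e and Rouquier \cite{BR}. Lacabanne explained the negative signs by slightly degenerate categories \cite{La2}, categorified one family of $G\bigl(d,1,\frac{n(n+1)}2\bigr)$ in \cite{La1}, and later all the families of $G(d,1,n)$ in \cite{La3}. He has expressed the hope that every Fourier matrix of a complex reflection group has such an explanation \cite{La4}. For the series $G(d,d,n)$, the best result that we know is due to Lacabanne, Tubbenhauer and Vaz \cite{LTV}. It concerns one family, whose symbols have only the entries $0$ and $1$.

The groups $G(d,d,n)$ present a difficulty which does not exist for $G(d,1,n)$. Their symbols are taken up to rotation, and a symbol $f$ fixed by $s(f)$ rotations labels $s(f)$ characters $(f,\alpha)$, $\alpha\in\Z/s(f)\Z$. Malle's determinantal formula gives a number $M_{f,h}$ which only depends on the symbols. To obtain a Fourier matrix one has to separate the characters with a common symbol, and the obvious way of doing so violates the relations of $SL_2(\Z)$, for example for $G(8,8,4)$ (Remark \ref{rk:naive}). We show that the missing terms are supplied by smaller groups. If $s$ divides $s(f)$ and $s(h)$, one period of $f$ and one period of $h$ are symbols for $G(d/s,d/s,n/s)$, and we denote by $M^{(s)}_{f,h}$ the value of Malle's formula on them. Let $\mu_s$ be the group of complex $s$-th roots of unity, and $o(g)$ the order of $g$.

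\begin{thmintro}\label{thm:A}
Let $d\geq2$, let $p\in\{1,d\}$ and let $\cF$ be any family of unipotent characters of $G(d,p,n)$ with more than one element. Let $\bT$ be the diagonal matrix of Frobenius eigenvalues and
\[
\bS_{(f,\alpha),(h,\beta)}=\frac{p}{s(f)s(h)}\sum_{g\in\mu_{s(f)}\cap\mu_{s(h)}}g^{\beta-\alpha}M^{(o(g))}_{f,h}.
\]
Then $(\bS,\bT)$ is a $\Z$-modular datum. Up to normalization and conjugation by a diagonal matrix of signs, it is the datum of a braided pivotal fusion category which is non-degenerate or slightly degenerate.
\end{thmintro}

For $p=1$ we have $\bS=M$, and we recover the categorification theorems of \cite{La1,La3}. The new case is $p=d$. We also decide when the signs in the fusion algebra can be removed. Questions of this kind go back to Cuntz \cite{Cu}, and were studied in \cite{La1,La3} in connection with $G(d,1,n)$.

\begin{thmintro}\label{thm:B}
Let $n_1,\dots,n_r$ be those multiplicities of the entries of a symbol of $\cF$ which are smaller than $d$. The structure constants of the fusion algebra of $\bS$ can be made non-negative by changing signs of basis elements if and only if $d$ is odd or all the $n_i$ have the same parity. In all cases, their absolute values are the structure constants of an associative algebra.
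\end{thmintro}

Finally, the same formula applied to symbols of non-zero defect, which correspond to the twisted forms of $G(d,d,n)$, gives the crossed $S$-matrices of module categories (Theorem \ref{thm:twisted}). The exceptional reflection groups are not considered here.

Our starting point is that of \cite{La3}: following Cuntz's description of $M$ by exterior powers, we use tilting modules for a product of quantum groups of type $\mathfrak{gl}$. We then apply the modularization of Brugui\`eres \cite{Br} and M\"uger \cite{Mu}. In \cite{La1} the transparent objects act freely on the simple ones. Here they have fixed points, and most of the work consists in computing the $S$-matrix between the summands of two fixed points. The shape of the answer is the one proposed in conformal field theory by Fuchs, Schellekens and Schweigert \cite{FSS} in terms of orbit Lie algebras, see also \cite{Ba}. We do not assume their proposal, but prove the case that we need, with all its phases.

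The first Section collects the properties of tilting modules that we use. The category is constructed in the second Section, and its fixed points are studied in the third. In the fourth Section we compare it with Malle's matrices and prove Theorems \ref{thm:A} and \ref{thm:B}. The last Section deals with non-zero defect.

\section{Tilting modules for a Levi subalgebra of $\mathfrak{gl}_N$}
\label{sec:tilt}

\subsection{Notations}
\label{sec:not}

We fix an integer $d\geq2$ and integers $n_1,\dots,n_r$, with $r\geq1$ and $0<n_i<d$. We assume that $N=n_1+\dots+n_r$ is of the form $dm$ or $dm+1$. In the first case we set $p=d$, and in the second $p=1$. Let
\[
\xi=\exp(-\mathrm{i}\pi/d),\qquad \zeta=\xi^{-2},\qquad \delta=\gcd(d,n_1,\dots,n_r).
\]
Note that $\delta=1$ if $p=1$.

We cut $\{1,\dots,N\}$ into consecutive \emph{blocks} $B_1,\dots,B_r$ of sizes $n_1,\dots,n_r$, and let $W=\prod_i\mathfrak S_{n_i}$. The lattice $\Z^N$ has orthonormal basis $(e_j)$. We write $e_I=\sum_{j\in I}e_j$, $|x|=\sum_jx_j$ and $\rho=(0,1,\dots,N-1)$. The \emph{multidegree} and the \emph{degree} of $x\in\Z^N$ are
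\[
\mdeg x=\Bigl(\sum_{j\in B_i}(x_j-\rho_j)\Bigr)_{1\leq i\leq r}\in\Z^r,\qquad \deg x=|x|-|\rho|.
\]
We also set
\[
A(x,y)=\sum_{w\in W}(-1)^{l(w)}\xi^{2\langle wx,y\rangle},\qquad t(x)=\xi^{\langle x,x\rangle+d|x|}.
\]
Both only depend on their arguments modulo $d$. Moreover $A$ is symmetric and $t$ is $W$-invariant.

The \emph{alcove} $C$ is the set of $x\in\Z^N$ such that the coordinates $x_1,\dots,x_n$ in each block satisfy $x_1<\dots<x_n<x_1+d$. We extend each block to a strictly increasing sequence $(x_j)_{j\in\Z}$ by $x_{j+n}=x_j+d$. Let $D$ be the permutation of $C$ which adds $1$ to all the coordinates, and let $E_i$ be the one which replaces the $i$-th sequence $(x_j)$ by $(x_{j+1})$. They generate an abelian group $\Pi$, in which $D^d=\prod_iE_i^{n_i}$. We abbreviate $\prod_iE_i^{b_i}$ to $E^b$. We have
\begin{equation}\label{eq:A}
A(E_ix,y)=(-1)^{n_i-1}A(x,y),\qquad A(Dx,y)=\xi^{2|y|}A(x,y).
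\end{equation}

\subsection{The semisimplified category}

Let $\mathfrak l=\bigoplus_i\mathfrak{gl}_{n_i}$, with positive roots $e_k-e_j$ for $j<k$ in a same block. Let $\cV$ be the quotient of the category of tilting $\mathcal U_\xi(\mathfrak l)$-modules by the negligible morphisms. We use the braiding $c$ whose Cartan part is $\xi^{\langle\lambda,\mu\rangle}$, and write $c^2_{X,Y}=c_{Y,X}\circ c_{X,Y}$. Since $\rho$ differs from the half sum of the positive roots by a $W$-invariant vector, $K_{2\rho}$ is a pivotal element. It defines a right quantum trace $\Tr$, a dimension $\dim$ and a twist $\theta$. This pivotal structure is not spherical in general.

The following facts are standard, see \cite{AP}, \cite[Section 3.3]{BK} and, for $\mathfrak{gl}_n$, \cite{AS} and \cite[Section 2]{La3}.

\begin{enumerate}
\item[(V1)] The category $\cV$ is semisimple. Its simple objects are the Weyl modules $X_x$ of highest weight $x-\rho$, for $x\in C$. It is graded by the multidegree.
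\item[(V2)] Let $V_i$ be the vector representation of the $i$-th factor. For $k\leq n_i$, its exterior power $\Lambda_i^k$ is the direct summand of $V_i^{\otimes k}$ on which the braiding of any two adjacent factors acts by $-\xi^{-1}$. One has $X_x\otimes\Lambda_i^k\simeq\bigoplus_IX_{x+e_I}$, where $I$ runs over the $k$-element subsets of $B_i$ such that $x+e_I\in C$.
\item[(V3)] There is a surjective morphism of graded rings $\Z[z_1^{\pm1},\dots,z_N^{\pm1}]^W\to\Gr(\cV)$ which sends the character of $X_x$ to $[X_x]$. Hence $\Gr(\cV)$ is generated by the $[\Lambda_i^k]$ and the $[\Lambda_i^{n_i}]^{-1}$.
\item[(V4)] The twist of $X_x$ is $\theta_x=\xi^{\langle x,x\rangle-\langle\rho,\rho\rangle}$. The right partial trace of $c^2_{X_x,Z}$ over $Z$ is a scalar $\chi_x(Z)$, and $\chi_x$ is the character of $\Gr(\cV)$ induced by the evaluation at $\xi^{2x}=(\xi^{2x_j})_j$. Thus $\dim=\chi_\rho$ and $\chi_x(X_y)=A(x,y)/A(x,\rho)$, where $A(x,\rho)\neq0$.
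\item[(V5)] For $J\in\Pi$, the object $X_{J\rho}$ is invertible and $X_{J\rho}\otimes X_x\simeq X_{Jx}$. We denote this object by $J$.
\end{enumerate}

\subsection{Invertible objects}

Let $\Psi$ be the set of tuples $f=(f_1,\dots,f_r)$, where $f_i$ is a subset of $\Z/d\Z$ with $n_i$ elements. The group $\Z/d\Z$ acts on $\Psi$ by the \emph{rotations} $f\mapsto f+a$. Let $s(f)$ be the order of the stabilizer of $f$. It divides $\delta$.

Reduction modulo $d$ is a surjection $C\to\Psi$, $x\mapsto\bar x$. Its fibres are the orbits of the group generated by the $E_i$, which acts freely, and $\overline{Dx}=\bar x+1$. We write $s(x)=s(\bar x)$. The components of $\bar\rho$ are proper intervals of $\Z/d\Z$, so $s(\rho)=1$. Therefore $J=D^aE^b$ determines $\zeta_J=\zeta^a$.

The multidegree of $J=D^aE^b$ is $(an_i+db_i)_i$. Let $\Gamma\subseteq H$ be the subgroups of $\Pi$ consisting of the elements of multidegree $0$ and of degree $0$ respectively. Thus $J\in H$ means that $aN+d\sum_ib_i=0$, which forces $d\mid a$ if $p=1$. Solving $an_i+db_i=0$, we see that $J\mapsto\zeta_J$ is an isomorphism from $\Gamma$ to $\mu_\delta$. We denote its inverse by $g\mapsto J_g$. The stabilizer of $x\in C$ in $\Pi$ is contained in $\Gamma$ and maps onto the stabilizer of $\bar x$. It is therefore
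\begin{equation}\label{eq:stab}
\{J_g\mid g\in\mu_{s(x)}\}.
\end{equation}

\begin{lemma}\label{lem:J}
Let $J=D^aE^b\in H$ and $x\in C$. Then
\[
\theta_J=1,\qquad c^2_{J,X_x}=\theta_{Jx}/\theta_x=\zeta_J^{-\deg x},\qquad \dim J=c_{J,J}=(-1)^{\sum_ib_i(N-n_i)}.
\]
Moreover $s(x)$ divides $\deg x$, and $\dim J=1$ if $J\in\Gamma$.
\end{lemma}

\begin{proof}
As $|Jx|=|x|$, we have
\[
\theta_{Jx}/\theta_x=t(D^ax)/t(x)=\xi^{2a\deg x}\,\xi^{aN(N-1+a+d)}.
\]
If $p=1$, then $d\mid a$, and both this quotient and $\zeta_J$ are equal to $1$. If $N=dm$, the last factor is $(-1)^{ma(a-1)+adm(m+1)}=1$. Taking $x=\rho$ gives $\theta_J=1$, and the value of $c^2_{J,X_x}$ follows from the twist axiom. By \eqref{eq:A},
\[
\dim J=\xi^{aN(N-1)}(-1)^{\sum_ib_i(n_i-1)},\qquad\text{where }\xi^{aN}=(-1)^{\sum_ib_i}.
\]
This gives $\dim J$, and also $c_{J,J}$ because $\theta_J=c_{J,J}\dim J$ for an invertible object.

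If $g\in\mu_{s(x)}$, then $J_gx=x$, so $g^{\deg x}=1$. Finally, there is a point $x$ with $s(x)=\delta$, since $\delta$ divides $d$ and all the $n_i$. The group $\Gamma$ fixes $X_x$, whose dimension is non-zero, so its elements have dimension $1$.
\end{proof}

\subsection{Paths in the alcove}

We order $C$ coordinatewise. The coordinatewise maximum of two points of $C$ is in $C$. A \emph{path} is a sequence of points of $C$ in which each step adds a vector $e_j$. Two paths differ by a \emph{flip} if one is obtained from the other by exchanging two consecutive distinct steps.

\begin{lemma}\label{lem:paths}
If $x\leq y$ in $C$, there is a path from $x$ to $y$, and any two such paths are connected by flips.
\end{lemma}

\begin{proof}
Suppose that $x_j<y_j$ in one of the extended sequences. If $x_{j+1}=x_j+1$, then also $x_{j+1}<y_{j+1}$. Since $n_i<d$, by increasing $j$ we reach an index with $x_j<y_j$ and $x_{j+1}>x_j+1$. Adding $1$ to the corresponding coordinate gives a point of $C$ below $y$, and the first claim follows by induction.

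If two paths begin with distinct steps $e_a$ and $e_b$, then $x+e_a+e_b=\max(x+e_a,x+e_b)$ is a point of $C$ below $y$. A path from this point to $y$ extends to two paths from $x$, which differ by a flip and begin with $e_a$ and $e_b$ respectively. We conclude by induction on the length.
\end{proof}

The proof of the next lemma is the usual argument on seminormal forms for Hecke algebras, compare \cite{We}.

\begin{lemma}\label{lem:nonzero}
Let $I,K$ be disjoint subsets of $B_i$ of sizes $k,l$, and suppose that $x$, $z=x+e_I$ and $y=z+e_K$ are in $C$. Let $\varphi\colon X_x\otimes\Lambda_i^k\to X_z$ and $\psi\colon X_z\otimes\Lambda_i^l\to X_y$ be non-zero. Then the restriction of $\psi\circ(\varphi\otimes\id)$ to $X_x\otimes\Lambda_i^{k+l}$ is non-zero.
\end{lemma}

\begin{proof}
By (V2), the space $\Hom(X_y,X_x\otimes V_i^{\otimes(k+l)})$ is a direct sum of lines $L_P$ indexed by the paths $P$ from $x$ to $y$. Such a path uses each step $e_a$, $a\in I\cup K$, exactly once. Let $v=\sum_Pv_P$ be a non-zero element of this space which factors through $X_x\otimes\Lambda_i^{k+l}$. We claim that no $v_P$ is zero.

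Let $T_j$ be the braiding of the $j$-th and $(j+1)$-th factors $V_i$, and let $Y_j$ be the double braiding of $X_x\otimes V_i^{\otimes(j-1)}$ with the $j$-th factor. Then $Y_{j+1}=T_jY_jT_j$ and $T_jv=-\xi^{-1}v$. If the $j$-th step of $P$ is $e_a$, the twist axiom shows that $Y_j$ acts on $L_P$ by $\xi^{2x_a+1}\theta_{V_i}^{-1}$.

If the claim fails, Lemma \ref{lem:paths} provides paths $P$ and $Q$ with $v_P\neq0$ and $v_Q=0$, where $Q$ is obtained by exchanging the $j$-th step $e_a$ and the $(j+1)$-th step $e_b$ of $P$. The operator $T_j$ only modifies the vertex between these two steps. So it preserves $L_P\oplus L_Q$ and the sum of the other lines, and hence $T_jv_P=-\xi^{-1}v_P$. It follows that $Y_{j+1}v_P=\xi^{-2}Y_jv_P$, that is, $x_b+1\equiv x_a \pmod d$. But $x_b+1$ and $x_a$ are two coordinates, in a same block, of a vertex of $Q$. This contradiction proves the claim.

Some path passes through $z$, so $(\varphi\otimes\id)\circ v\colon X_y\to X_z\otimes\Lambda_i^l$ is non-zero. As $X_y$ occurs only once in its target, its composite with $\psi$ is non-zero.
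\end{proof}

\section{A partial modularization}
\label{sec:mod}

\subsection{Slightly degenerate categories}

A \emph{$\Z$-modular datum} consists of a symmetric unitary matrix $S$ and a diagonal matrix $T$, indexed by a finite set with a distinguished element $0$, subject to the following conditions. One has $S^4=1$ and $S^2T=TS^2$, the matrix $(ST)^3$ is a non-zero scalar, no $S_{0,l}$ vanishes, and the numbers
\[
N_{i,j}^k=\sum_l\frac{S_{i,l}S_{j,l}\overline{S_{k,l}}}{S_{0,l}}
\]
are integers. They are the structure constants of the \emph{fusion algebra}.

We call a braided pivotal fusion category \emph{slightly degenerate} if its symmetric center is the category of super vector spaces, and the odd line $\varepsilon$ has dimension $-1$ and twist $1$. We use the following result of \cite[Theorems 2.22 and 3.7]{La2}, in the form given in \cite[Section 1.3]{La3}.

\begin{proposition}[Lacabanne]\label{prop:La}
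Let $\mathcal D$ be a braided pivotal fusion category over $\CC$ which is non-degenerate (resp. slightly degenerate). Choose representatives, including $\un$, of its simple objects (resp. of its simple objects up to tensor product with $\varepsilon$). Then a non-zero multiple of the matrix $S_{X,Y}=\Tr(c^2_{X,Y})$, together with $T=\diag(\theta_X)$, is a $\Z$-modular datum. Its fusion algebra is $\Gr(\mathcal D)$ (resp. $\Gr(\mathcal D)/([\varepsilon]+1)$), with the basis given by the representatives.
\end{proposition}

\subsection{The categories $\cC_k$}

Let $H^+=\{J\in H\mid\dim J=1\}$. By Lemma \ref{lem:J}, this subgroup has index at most $2$ and contains $\Gamma$, and the quadratic form $J\mapsto c_{J,J}$ is trivial on it. A braided categorical group is determined by its quadratic form \cite[Section 3]{JS}. So we can fix isomorphisms $J\otimes J'\to JJ'$, for $J,J'\in H^+$, which are unital, associative and commutative with respect to $c$.

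Following M\"uger \cite[Section 3]{Mu}, as in \cite[Section 3.6]{La1}, let $\cV\rtimes_0H^+$ be the category with the objects of $\cV$ and the spaces of morphisms
\[
\bigoplus_{J\in H^+}\Hom_{\cV}(X,J\otimes Y).
\]
We say that the elements of the summand indexed by $J$ have \emph{type} $J$, and we say type $g$ instead of type $J_g$. Morphisms are composed by means of the isomorphisms above. The tensor product of $u\colon X\to J\otimes X'$ and $v\colon Y\to J'\otimes Y'$ is their tensor product in $\cV$, followed by $c_{X',J'}$ and by $J\otimes J'\to JJ'$. This gives a monoidal category. Types multiply under both operations, and $\cV$ is the subcategory of morphisms of type $1$. For $u$ and $v$ as above and $Y$ homogeneous, the hexagon axioms and Lemma \ref{lem:J} give
\begin{equation}\label{eq:nat}
(v\otimes u)\circ c_{X,Y}=\zeta_J^{-\deg Y}\,c_{X',Y'}\circ(u\otimes v).
\end{equation}
We define the trace $\Tr$ of an endomorphism as the trace of its component of type $1$.

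For $k\in\Z$, let $\cC_k$ be the idempotent completion of the full subcategory of $\cV\rtimes_0H^+$ formed by the objects of degree $k$, and let $\cC=\cC_0$. In degree $0$, the objects of $H^+$ are transparent and have twist $1$. Hence the duality, the braiding and the twist of $\cV$ make $\cC$ a braided pivotal category. Its right quantum trace is $\Tr$, since all the endomorphisms of $\un$ have type $1$.

If $x$ and $y$ are in the same $H^+$-orbit, then $X_x$ and $X_y$ become isomorphic. Otherwise there is no non-zero morphism between them. By \eqref{eq:stab}, the endomorphism algebra of $X_x$ has a one-dimensional component of type $g$ for each $g\in\mu_{s(x)}$, spanned by an automorphism, and no other component.

For $s\mid s(x)$, we call \emph{$\mu_s$-structure} on $X_x$ a group morphism $g\mapsto u^g$ from $\mu_s$ to the automorphism group of $X_x$ such that $u^g$ has type $g$. One obtains such a structure by rescaling an automorphism whose type generates $\mu_s$, and any two differ by a character of $\mu_s$. In particular, the endomorphism algebra of $X_x$ is isomorphic to $\CC[\mu_{s(x)}]$. Thus $\cC_k$ is semisimple, and $X_x$ is the direct sum of $s(x)$ pairwise non-isomorphic simple objects.

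\subsection{Simple objects and symmetric center}
\label{sec:simple}

We identify $f\in\Psi$ with its unique lift to $C$ with coordinates in $\{0,\dots,d-1\}$, and set
\[
\df(f)=|f|-m\binom d2,\qquad \Psi_k=\{f\in\Psi\mid\df(f)\equiv k \bmod d\},\qquad f_\spe=\bar\rho.
\]
The coordinates of $\rho$ cover each residue modulo $d$ exactly $m$ times, with one more $0$ if $p=1$. Therefore $f_\spe\in\Psi_0$, and $f$ has a lift of degree $k$ if and only if $f\in\Psi_k$.

If $p=d$, let $\cR_k$ be a set of representatives of $\Psi_k$ under rotation, with $f_\spe\in\cR_0$. If $p=1$, we only consider $k=0$ and we let $\cR_0=\Psi_0$. For $f\in\cR_k$, we choose a lift $x_f=E^{b(f)}f$ of degree $k$, with $x_{f_\spe}=\rho$ for $k=0$. An element of $\Pi$ relating two points of the same degree lies in $H$. So the $x_f$ represent the $H$-orbits of points of degree $k$.

\begin{proposition}\label{prop:center}
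The category $\cC$ is a braided pivotal fusion category. It is non-degenerate if $H=H^+$. Otherwise it is slightly degenerate, and $\varepsilon$ is any element of $H\setminus H^+$. The simple summands of the $X_{x_f}$, $f\in\cR_k$, form a set of representatives of the simple objects of $\cC_k$, up to tensor product with $\varepsilon$ in the second case.
\end{proposition}

\begin{proof}
All stabilizers are contained in $H^+$. So if $H\neq H^+$, each $H$-orbit consists of two $H^+$-orbits, which are exchanged by $\varepsilon$. This proves the last assertion. As $s(\rho)=1$, the unit is simple and $\cC$ is a fusion category.

The objects of $H$ are transparent in $\cC$. Conversely, let $Y$ be a transparent simple summand of $X_y$. Taking the partial trace of $c^2_{Y,Z}$, we get $\chi_y(Z)=\chi_\rho(Z)$ for every $Z\in\cV$ of degree $0$. By (V3) and (V4), all the $W$-invariant Laurent polynomials of degree $0$ agree at $\xi^{2y}$ and $\xi^{2\rho}$. These polynomials separate the $W$-orbits in the torus $(\CC^*)^N/\CC^*$. Hence $\bar y$ is a rotation of $\bar\rho$, and $y=J\rho$ with $J\in H$. So the simple transparent objects form the group $H/H^+$, and Lemma \ref{lem:J} gives their dimensions, twists and braidings.
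\end{proof}

\section{Fixed points}
\label{sec:fix}

\subsection{Folding the alcove}

Let $s$ be a divisor of $\delta$ and $C_s=\{x\in C\mid s\text{ divides }s(x)\}$. The integers $d/s$ and $n_i/s$ satisfy the assumptions of Section \ref{sec:not}, with the same $m$. We mark with a prime the objects attached to them; for instance $\xi'=\xi^s$.

A point is in $C_s$ if and only if its $i$-th sequence satisfies $x_{j+n_i/s}=x_j+d/s$ for every $i$. The same sequences then define a point $x'$ of $C'$, obtained by keeping the first $n_i/s$ coordinates of each block. The \emph{folding} $x\mapsto x'$ is an isomorphism of ordered sets from $C_s$ to $C'$, which commutes with the $E_i$. Adding $e_{I'}$ to $x'$, for a $k$-element subset $I'$ of $B_i'$, corresponds to adding $e_I$ to $x$, for an $sk$-element subset $I$ of $B_i$.

\subsection{Coherent structures}

\begin{proposition}\label{prop:coh}
One can choose a $\mu_{s(x)}$-structure $u_x$ on $X_x$, for every $x\in C$, with the following property. If $x$ and $y=x+e_I$ are in $C$, with $I\subseteq B_i$, and if $\varphi\colon X_x\otimes\Lambda_i^{|I|}\to X_y$ is a morphism of $\cV$, then
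\[
u_y^g\circ\varphi=\varphi\circ(u_x^g\otimes\id)\qquad\text{for all }g\in\mu_{s(x)}\cap\mu_{s(y)}.
\]
\end{proposition}

\begin{proof}
We first fix $s\mid\delta$. Let $x,y\in C_s$, and let $Z\in\cV$ be such that $\Hom_\cV(X_x\otimes Z,X_y)$ is a line $\CC\varphi$. For $g\in\mu_s$, the morphisms of type $g$ from $X_x\otimes Z$ to $X_y$ also form a line, and $\varphi$ is a split epimorphism. So for each $\mu_s$-structure $u$ on $X_x$, there are unique endomorphisms $v^g$ of type $g$ of $X_y$ such that
\[
v^g\circ\varphi=\varphi\circ(u^g\otimes\id).
\]
By uniqueness, $v$ is a $\mu_s$-structure. We call it the \emph{transport} of $u$ through $Z$. Transport commutes with multiplication by characters of $\mu_s$, so it is a bijection.

Suppose that $\varphi_1$ defines a transport from $x$ to $z$ through $Z_1$, and $\varphi_2$ a transport from $z$ to $y$ through $Z_2$. The defining equation gives at once:
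\begin{itemize}
\item[($*$)] if a morphism $\iota\colon Z\to Z_1\otimes Z_2$ of $\cV$ satisfies $\varphi_2\circ(\varphi_1\otimes\id)\circ(\id\otimes\iota)\neq0$, then the transport from $x$ to $y$ through $Z$ is the composite of these two transports.
\end{itemize}

Now let $x\leq y$ in $C_s$. Each step of a path from $x'$ to $y'$ in $C'$ gives a transport through some $\Lambda_i^s$. We claim that their composite does not depend on the path. By Lemma \ref{lem:paths} for $C'$, it is enough to consider a flip. The two exchanged steps add $e_I$ and $e_K$, where $I\subseteq B_i$ and $K\subseteq B_j$ are disjoint sets of size $s$. If $i=j$, then by Lemma \ref{lem:nonzero} and ($*$), both orders give the transport through $\Lambda_i^{2s}$. If $i\neq j$, then by (V2) the final object occurs once in the tensor product of the initial one with $\Lambda_i^s\otimes\Lambda_j^s$. Both orders then give the transport through $\Lambda_i^s\otimes\Lambda_j^s$, by ($*$) applied to the identity and to the braiding. This proves the claim.

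We have obtained bijections $\tau^s_{x,y}$ between sets of $\mu_s$-structures, with $\tau^s_{z,y}\circ\tau^s_{x,z}=\tau^s_{x,y}$. By induction on $|I|$, Lemma \ref{lem:nonzero} and ($*$) also show:
\begin{itemize}
\item[($**$)] if $x$ and $y=x+e_I$ are in $C_s$, with $I\subseteq B_i$, then $\tau^s_{x,y}$ is the transport through $\Lambda_i^{|I|}$.
\end{itemize}

We now let $s$ vary. Suppose that $s\mid s_1\mid\delta$. By ($**$), for one step of a folded path in $C_{s_1}$, both $\tau^{s}$ and $\tau^{s_1}$ are the transport through the same $\Lambda_i^{s_1}$. Therefore, for all $x\leq y$ in $C_{s_1}$, restriction from $\mu_{s_1}$ to $\mu_s$ intertwines $\tau^{s_1}_{x,y}$ and $\tau^s_{x,y}$.

Fix a point $x^0\in C_\delta$ and a $\mu_\delta$-structure $u$ on $X_{x^0}$. For $x\in C_s$, choose $y\in C_s$ above $x$ and $x^0$, and set
\[
u_{x,s}=(\tau^s_{x,y})^{-1}\tau^s_{x^0,y}(u|_{\mu_s}).
\]
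Two choices of $y$ have a common upper bound in $C_s$, so they give the same result. For the same reason, $\tau^s_{x,z}(u_{x,s})=u_{z,s}$ if $x\leq z$ in $C_s$. Choosing $y$ in $C_{s(x)}$, we see that $u_{x,s}$ is the restriction of $u_x=u_{x,s(x)}$. The proposition follows from ($**$) with $s=\gcd(s(x),s(y))$.
\end{proof}

\subsection{Traces of the double braiding}

We fix structures as in Proposition \ref{prop:coh}. For $g\in\mu_\delta$ of order $s$ and $x,y\in C_s$, let
\[
\Sigma_g(x,y)=\Tr\bigl(c^2_{X_x,X_y}\circ(u_x^g\otimes u_y^{g^{-1}})\bigr),\qquad \sigma_s(x)=(-1)^{(s-1)\deg(x)/s}.
\]
The endomorphism under the trace has type $1$, and $\deg(x)/s$ is an integer by Lemma \ref{lem:J}.

\begin{proposition}\label{prop:trace}
There is a constant $\kappa_g$ such that, for all $x,y\in C_s$,
\[
\Sigma_g(x,y)=\kappa_g\,\sigma_s(x)\sigma_s(y)\,A'(x',y').
\]
\end{proposition}

\begin{proof}
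Let $Z=\Lambda_i^{sk}$ with $1\leq k\leq n_i/s$. We compute in two ways the trace of
\[
c^2_{X_x,X_y\otimes Z}\circ(u_x^g\otimes u_y^{g^{-1}}\otimes\id_Z).
\]
We have $c^2_{X,Y\otimes Z}=(c_{Y,X}\otimes\id)\circ(\id\otimes c^2_{X,Z})\circ(c_{X,Y}\otimes\id)$. Taking first the partial trace over $Z$, we find $\chi_x(Z)\Sigma_g(x,y)$.

On the other hand, write $X_y\otimes Z=\bigoplus_zX_z$ as in (V2). The double braiding respects this decomposition, so only the diagonal components of $u_y^{g^{-1}}\otimes\id_Z$ contribute. The component on $X_z$ has type $g^{-1}$. It vanishes if $z\notin C_s$, and it is $u_z^{g^{-1}}$ otherwise, by Proposition \ref{prop:coh}. Hence
\begin{equation}\label{eq:rec}
\sum_z\Sigma_g(x,z)=\chi_x(\Lambda_i^{sk})\,\Sigma_g(x,y),
\end{equation}
where $z$ runs over the points of $C_s$ such that $X'_{z'}$ occurs in $X'_{y'}\otimes\Lambda_i^{\prime k}$.

For an indeterminate $q$, the periodicity of $x$ gives
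\[
\prod_{j\in B_i}(1-q\,\xi^{2x_j})=\prod_{j\in B_i'}\bigl(1-q^s(\xi')^{2x'_j}\bigr).
\]
Comparing the coefficients of $q^{sk}$, we get $\chi_x(\Lambda_i^{sk})=(-1)^{(s-1)k}\chi'_{x'}(\Lambda_i^{\prime k})$. In \eqref{eq:rec} we also have $\sigma_s(z)=(-1)^{(s-1)k}\sigma_s(y)$.

Put $G_g(x',y')=\sigma_s(x)\sigma_s(y)\Sigma_g(x,y)$, and let $F$ be the linear form $[X'_{y'}]\mapsto G_g(x',y')$ on $\Gr(\cV')$. Equation \eqref{eq:rec} says that $F(vw)=F(v)\chi'_{x'}(w)$ for all $v$, when $w=[\Lambda_i^{\prime k}]$. By (V3), this holds for all $w$. Taking $v=1$, we get
\[
G_g(x',y')=G_g(x',\rho')\frac{A'(x',y')}{A'(x',\rho')}.
\]
As $s$ divides $\deg y$, equation \eqref{eq:nat} and the cyclicity of the trace in $\cV$ give $\Sigma_g(x,y)=\Sigma_{g^{-1}}(y,x)$. Applying the last display to $g^{-1}$, we obtain
\[
G_g(x',\rho')=G_{g^{-1}}(\rho',x')=G_{g^{-1}}(\rho',\rho')\frac{A'(\rho',x')}{A'(\rho',\rho')}.
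\]
The proposition follows, with $\kappa_g=G_{g^{-1}}(\rho',\rho')/A'(\rho',\rho')$.
\end{proof}

The constants $\kappa_g$ will be determined by the relations of $SL_2(\Z)$.

\section{The $\Z$-modular datum of a family}
\label{sec:malle}

\subsection{Set up}

We recall the combinatorics of \cite[Sections 4 and 6]{Ma}, see also \cite[Sections 3 and 5]{Cu} and \cite[Section 4B]{LTV}. A symbol is a sequence of $d$ finite subsets of $\mathbb N$, its rows, indexed by $\Z/d\Z$. The symbols of a family of $G(d,p,n)$ have a common multiset of entries, whose size is $dm+1$ if $p=1$ and $dm$ if $p=d$. List the distinct entries in decreasing order, and let $n_1,\dots,n_r$ be their multiplicities. A symbol is then the same thing as a tuple $f$, where $f_i$ is the set of rows containing the $i$-th entry. The symbols of the family are those of $\Psi_0$. If $p=d$, they are taken up to rotation and $f$ is counted $s(f)$ times.

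Let $\mathsf S=(\zeta^{-ab})_{0\leq a,b<d}$ and $\mathsf T=\diag(\xi^{a^2+da})_{0\leq a<d}$. Malle's matrix and the Frobenius eigenvalues are
\begin{equation}\label{eq:malle}
M_{f,h}=\frac{\prod_i\det(\zeta^{-ab})_{a\in f_i,\,b\in h_i}}{(\det\mathsf S)^m}=\frac{A(f,h)}{(\det\mathsf S)^m},\qquad \Fr(f)=\frac{t(f)}{(\det\mathsf T)^m}=\frac{t(f)}{t(\rho)}.
\end{equation}
To compare with the references, note that
\[
\det\mathsf S=(-1)^{d-1}\prod_{a<b}(\zeta^a-\zeta^b),\qquad \det\mathsf T=\exp\bigl(2\mathrm{i}\pi(d^2-1)/12\bigr).
\]
We have left out a conjugation by a diagonal matrix of signs. For $p=d$, the matrix $M$ is, up to normalization, the pre-Fourier matrix of \cite{LTV}.

An entry of multiplicity $d$ lies in every row. Deleting it and lowering $m$ by $1$ does not change $\df$, $M$ or $\Fr$. If nothing is left after these deletions, all the rows are equal and the corresponding characters form families with one element, which are categorified by vector spaces. We may therefore assume that we are in the situation of Section \ref{sec:not}. The family is $\cF=\cF_0$, where
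\[
\cF_k=\{(f,\alpha)\mid f\in\cR_k,\ \alpha\in\Z/s(f)\Z\},
\]
and its distinguished element is $\ff_\spe=(f_\spe,0)$. The family of \cite{La1} has multiplicities $(n+1,d-1,\dots,d-1)$, and the one of \cite{LTV} has multiplicities $(n,d-n)$.

\begin{lemma}\label{lem:U}
Suppose that $p=d$. The matrix
\[
U_k=\Bigl(\frac{d}{\sqrt{s(f)s(h)}}\,M_{f,h}\Bigr),\qquad f\in\cR_k,\quad h\in\cR_0,\quad s(h)\mid k,
\]
is square and unitary. Moreover $U_0^4=(U_0T_0)^3=1$, where $T_0=\diag(\Fr(f))_{f\in\cR_0}$.
\end{lemma}

\begin{proof}
Let $(v_a)_{a\in\Z/d\Z}$ be the basis of $\CC^d$, and define $\mathsf Xv_a=v_{a+1}$ and $\mathsf Zv_a=\zeta^av_a$. In $PGL_d(\CC)$ we have
\[
\mathsf{SX}=\mathsf Z^{-1}\mathsf S,\qquad \mathsf{SZ}=\mathsf{XS},\qquad \mathsf{TX}=\mathsf{XZ}^{-1}\mathsf T,\qquad \mathsf S^4=(\mathsf{ST})^3=1.
\]
For the last relation, completing the square shows that $(\mathsf{STS})_{a,b}$ is a constant multiple of $\mathsf T_{a,a}^{-1}\zeta^{ab}\mathsf T_{b,b}^{-1}$. The others are immediate.

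Since $N=dm$, the representation $\bigotimes_i\bigwedge^{n_i}\CC^d\otimes\det^{-m}$ of $GL_d(\CC)$ factors through $PGL_d(\CC)$. Let $(v_f)_{f\in\Psi}$ be its standard orthonormal basis. Our four elements act unitarily. The element $\mathsf S$ acts by $M$, the element $\mathsf T$ by $\diag(\Fr(f))$, and
\[
\mathsf Zv_f=\zeta^{\df(f)}v_f,\qquad \mathsf Xv_f=\pm v_{f+1}.
\]
If $s=s(f)$, the element $\mathsf X^{d/s}$ fixes $v_f$. Indeed, it acts by $(-1)^{(s-1)N/s}$ on the product of wedges, and by the same sign $(-1)^{(s-1)md/s}$ on $\det^{-m}$.

It follows that the space where $(\mathsf Z,\mathsf X)$ acts by $(\zeta^k,1)$ and the space where it acts by $(1,\zeta^k)$ have the respective orthonormal bases
\[
\frac{1}{\sqrt{d\,s(f)}}\sum_{a=0}^{d-1}\mathsf X^av_f\quad(f\in\cR_k),\qquad
\frac{1}{\sqrt{d\,s(h)}}\sum_{a=0}^{d-1}\zeta^{-ak}\mathsf X^av_h\quad(h\in\cR_0,\ s(h)\mid k).
\]
The operator $\mathsf S$ maps the first space onto the second. The coefficient of $v_h$ in the image of the first vector is $\sqrt{d/s(f)}\,M_{f,h}$, and in the second vector it is $\sqrt{s(h)/d}$. So the matrix of this isometry is the transpose of $U_k$. For $k=0$ the two bases coincide, and $\mathsf T$ acts by $T_0$ because it commutes with $\mathsf X$ on the fixed vectors of $\mathsf Z$.
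\end{proof}

\subsection{The Fourier matrix}

If $s$ divides $s(f)$, the folded symbol $f'$ is given by $f_i'=f_i\cap\{0,\dots,d'-1\}$, where $d'=d/s$. We have
\begin{equation}\label{eq:fold}
s(f')=s(f)/s,\qquad \df(f)=s\cdot{\df}'(f'),\qquad \Fr(f)={\Fr}'(f').
\end{equation}
Indeed, up to constants independent of $a$, the sum of the $s$ integers $b=a+jd'$, $0\leq j<s$, is $sa$, and the product of the corresponding $\xi^{b^2+db}$ is $(\xi')^{a^2+d'a}$. These constants occur $N/s$ times in $f$, and as many times in $m$ copies of $\{0,\dots,d-1\}$, so they cancel. Consequently, for $s\mid k$, folding maps $\{f\in\cR_k\mid s\text{ divides }s(f)\}$ bijectively onto a set of representatives of the rotation orbits in $\Psi'_{k/s}$. We write $M^{(s)}_{f,h}=M'_{f',h'}$.

Let $\cF^k=\{(h,\beta)\in\cF\mid s(h)\text{ divides }k\}$. For a family of complex numbers $\lambda=(\lambda_g)_{g\in\mu_\delta}$, define a matrix with rows indexed by $\cF_k$ and columns indexed by $\cF^k$ by
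\[
\bS_k(\lambda)_{(f,\alpha),(h,\beta)}=\frac{p}{s(f)s(h)}\sum_{g\in\mu_{s(f)}\cap\mu_{s(h)}}\lambda_g\,g^{\beta-\alpha}M^{(o(g))}_{f,h}.
\]
We write $\bS_k$ when all the $\lambda_g$ are $1$. The matrices of Theorem \ref{thm:A} are $\bS=\bS_0$ and $\bT=\diag(\Fr(f))_{(f,\alpha)\in\cF}$. The matrix $\bS$ refines Malle's matrix, in the sense that
\begin{equation}\label{eq:refine}
\sum_\beta\bS_{(f,\alpha),(h,\beta)}=\frac{p}{s(f)}M_{f,h}.
\end{equation}
So on functions which only depend on the symbol, such as degrees, $\bS$ acts through $M$ alone.

\begin{lemma}\label{lem:blocks}
Suppose that $p=d$. Then $\bS_k$ is unitary and $\bS^4=(\bS\bT)^3=1$. Conversely, if $\lambda_1=1$ and if $\bS_0(\lambda)^4$ and $(\bS_0(\lambda)\bT)^3$ are scalar, then all the $\lambda_g$ are equal to $1$.
\end{lemma}

\begin{proof}
Replace the standard basis vectors $v_{f,\alpha}$ by the orthonormal vectors
\[
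w_{f,g}=s(f)^{-1/2}\sum_\alpha g^{-\alpha}v_{f,\alpha},\qquad g\in\mu_{s(f)}.
\]
If $g$ has order $s$, then
\[
\bS_k(\lambda)w_{h,g}=\lambda_g\sum_{f\in\cR_k,\ s\mid s(f)}\frac{d}{\sqrt{s(f)s(h)}}M^{(s)}_{f,h}\,w_{f,g}.
\]
By \eqref{eq:fold}, $\bS_k(\lambda)$ is thus the direct sum of the matrices $\lambda_gU'_{k/s}$, for the $g\in\mu_\delta$ whose order $s$ divides $k$. If $k=0$, the matrix $\bT$ acts by $T_0'$ on the summand indexed by $g$, and this summand is non-zero since $f'_\spe\in\Psi_0'$. By Lemma \ref{lem:U}, the matrices $\bS_0(\lambda)^4$ and $(\bS_0(\lambda)\bT)^3$ act on it by $\lambda_g^4$ and $\lambda_g^3$. All the assertions follow.
\end{proof}

\begin{remark}\label{rk:naive}
The simplest matrix satisfying \eqref{eq:refine} keeps the summand $U_0$ and replaces the other ones by the identity. As far as we know, this is the default rule in CHEVIE \cite{Mi}. For the multiplicities $(2,d-2)$ of the dihedral groups it agrees with $\bS$, since the only possible other summand is $(1)$. In general it does not give a modular datum. Take the family of $G(8,8,4)$ with entries $\{0^4,1^4\}$, and $f_1=f_2=\{0,1,4,5\}$. Then $f\in\Psi_0$, $s(f)=2$ and $\Fr(f)=-1$. With the simplest rule, $(ST)^3$ would act by $1$ on $w_{f,1}$ and by $-1$ on $w_{f,-1}$.
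\end{remark}

\subsection{Comparison with the modular datum of the category $\cC$}

Let $f\in\cR_k$, with its lift $x_f=E^bf$ of Section \ref{sec:simple}. The integer $l_f=k+\sum_ib_in_i$ is a multiple of $s(f)$. We set
\[
\eta_f=(-1)^{\sum_ib_i(n_i-1)},\qquad \omega_f(g)=(-1)^{(o(g)-1)l_f/o(g)}\quad\text{for }g\in\mu_{s(f)}.
\]
The function $\omega_f$ is a character: it is the signature of the regular action of $\mu_{s(f)}$, raised to the power $l_f/s(f)$. Hence the primitive idempotents of the endomorphism algebra of $X_{x_f}$ are the
\[
\pi_{f,\alpha}=\frac1{s(f)}\sum_{g\in\mu_{s(f)}}g^{-\alpha}\omega_f(g)\,u^g_{x_f},\qquad\alpha\in\Z/s(f)\Z.
\]
For $\ff=(f,\alpha)\in\cF_k$, let $X_\ff$ be the image of $\pi_\ff$. These are the representatives of Proposition \ref{prop:center}, and $X_{\ff_\spe}=\un$.

\begin{lemma}\label{lem:compare}
There is a family $\lambda$ with $\lambda_1=1$, independent of $k$, such that for all $\ff=(f,\alpha)\in\cF_k$ and $\hh=(h,\beta)\in\cF^k$,
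\[
\Tr\bigl(c^2_{X_{x_f},X_{x_h}}\circ(\pi_\ff\otimes\pi_\hh)\bigr)=\eta_f\eta_h\,\frac{\bS_k(\lambda)_{\ff,\hh}}{\bS_{\ff_\spe,\ff_\spe}}.
\]
\end{lemma}

\begin{proof}
Only the component of type $1$ contributes to the trace, which is therefore
\[
\frac{1}{s(f)s(h)}\sum_{g\in\mu_{s(f)}\cap\mu_{s(h)}}g^{\beta-\alpha}\omega_f(g)\omega_h(g)\,\Sigma_g(x_f,x_h).
\]
Let $s=o(g)$. Folding commutes with the $E_i$. So by \eqref{eq:A}, replacing $x_f'$ by $f'$ multiplies $A'$ by $(-1)^{\sum_ib_i(n_i/s-1)}$. The definitions give
\[
\omega_f(g)\,\sigma_s(x_f)\,(-1)^{\sum_ib_i(n_i/s-1)}=\eta_f,
\]
and similarly for $h$. By Proposition \ref{prop:trace} and \eqref{eq:malle},
\[
\omega_f(g)\omega_h(g)\,\Sigma_g(x_f,x_h)=\eta_f\eta_h\,\nu_g\,M^{(s)}_{f,h},\qquad\text{where }\nu_g=\kappa_g(\det\mathsf S')^m.
\]
For $k=0$ and $\ff=\hh=\ff_\spe$ the trace is $1$, so $\nu_1M_{f_\spe,f_\spe}=1$. It remains to set $\lambda_g=\nu_g/\nu_1$.
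\end{proof}

\begin{theorem}\label{thm:main}
The category $\cC$ is a categorification of $(\bS,\bT)$: for all $\ff=(f,\alpha)$ and $\hh=(h,\beta)$ in $\cF$,
\[
S_{X_\ff,X_\hh}=\eta_f\eta_h\,\frac{\bS_{\ff,\hh}}{\bS_{\ff_\spe,\ff_\spe}}\qquad\text{and}\qquad\theta_{X_\ff}=\Fr(f).
\]
\end{theorem}

\begin{proof}
Since $|x_f|=|\rho|$, the twist of $X_\ff$ is $\theta_{x_f}=t(x_f)/t(\rho)=\Fr(f)$. For $k=0$, the trace in Lemma \ref{lem:compare} is $S_{X_\ff,X_\hh}$. So we only have to show that all the $\lambda_g$ are $1$. If $p=1$, then $\delta=1$ and this is clear. If $p=d$, Propositions \ref{prop:La} and \ref{prop:center} show that $\bS_0(\lambda)^4$ and $(\bS_0(\lambda)\bT)^3$ are scalar, and Lemma \ref{lem:blocks} applies.
\end{proof}

\begin{corollary}\label{cor:datum}
The pair $(\bS,\bT)$, with distinguished element $\ff_\spe$, is a $\Z$-modular datum. Its fusion algebra $\mathcal A$ is $\Gr(\cC)$ if $H=H^+$, and $\Gr(\cC)/([\varepsilon]+1)$ otherwise. The basis of $\mathcal A$ is $([X_\ff])_{\ff\in\cF}$ up to signs.
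\end{corollary}

\begin{proof}
The matrix $\bS$ is unitary and $\bS^4=(\bS\bT)^3=1$. This is Lemma \ref{lem:blocks} if $p=d$, and \cite[4.15]{Ma} if $p=1$. So, after conjugation by the signs $\eta_f$, it differs from the matrix of Proposition \ref{prop:La} by a scalar of modulus $1$. Such a scalar does not affect the remaining axioms or the structure constants.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\subsection{Signs of the structure constants}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The multidegree induces a grading of $\cC$ by $\Z^r/\mdeg(H^+)$. Suppose that $H\neq H^+$. The kernel $\Gamma$ of the multidegree is contained in $H^+$, so $\varepsilon$ has non-zero degree for this grading. Hence $X$ and $\varepsilon\otimes X$ never both occur in a tensor product of simple objects. As in \cite{La1,La3}, the absolute values of the structure constants of $\mathcal A$ are then the structure constants of the ring $\Gr(\cC)/([\varepsilon]-1)$. If $H=H^+$, they are those of $\Gr(\cC)$. This proves associativity.

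Suppose that $d$ is odd or that all the $n_i$ have the same parity. We claim that there is a morphism $\phi\colon\Z^r\to\{\pm1\}$ such that $\phi(\mdeg J)=\dim J$ for all $J=D^aE^b\in H$. Recall that $\mdeg J=(an_i+db_i)_i$ and $\dim J=(-1)^{\sum_ib_i(N-n_i)}$.
\begin{itemize}
\item If $d$ is odd, take $\phi(k_1,\dots,k_r)=(-1)^{\sum_ik_i(N-n_i)}$. This works because $\sum_in_i(N-n_i)=2\sum_{i<j}n_in_j$ is even.
\item If all the $n_i$ have the parity of $N$, take $\phi=1$.
\item In the remaining case, $d$ and $N$ are even and all the $n_i$ are odd. Then $N=dm$ and $\dim J=(-1)^{\sum_ib_i}=(-1)^{am}$. Take $\phi(k_1,\dots,k_r)=(-1)^{mk_1}$.
\end{itemize}
So $\phi$ induces a $\Z/2\Z$-grading of $\cC$. If $H\neq H^+$, the object $\varepsilon$ is odd, and the even simple objects give a basis of $\mathcal A$ with non-negative structure constants. If $H=H^+$, the basis of simple objects has this property.

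Suppose finally that $d$ is even, that $n_i$ is odd and that $n_j$ is even. Then $E_iE_j^{-1}$ is in $H$ and has dimension $-1$, so it represents $\varepsilon$. Let $Y=V_i\otimes V_j^*$, which is a simple object $X_y$ of $\cV$ of degree $0$. The $i$-th component of $\bar y$ is the union of at most two maximal intervals of $\Z/d\Z$, so $s(y)\leq2$. As $s(y)$ divides $n_i$, we get $s(y)=1$, and $Y$ is simple in $\cC$.

Since $E_i\rho\geq\rho$, Lemma \ref{lem:paths} and (V2) show that $E_i$ occurs in $V_i^{\otimes d}$. Similarly $E_j^{-1}$ occurs in $(V_j^*)^{\otimes d}$. Therefore $\varepsilon$ occurs in $Y^{\otimes d}$, and $\un$ does not. As $d$ is even, the coefficient of the unit in $(\pm[Y])^d\in\mathcal A$ is negative for both signs. But if a change of signs made the structure constants non-negative, the new basis would contain the unit, and the powers of its elements would have non-negative coordinates. So no such change exists.
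\end{proof}

\section{Symbols of non-zero defect}
\label{sec:twisted}

In this section $p=d$. The symbols of non-zero defect modulo $d$ are those which Malle attaches to the twisted forms of $G(d,d,n)$, that is, to its non-trivial cosets in $G(d,1,n)$ \cite[Section 6]{Ma}. In a twisted situation, the role of the $S$-matrix is played by Deshpande's crossed $S$-matrix \cite{De}. This was worked out for dihedral groups in \cite{La4}.

The category $\cC_k$ is a semisimple module category over $\cC$. Let $\Phi$ be the tensor autoequivalence of $\cC$ which fixes the objects of $\cV$ and multiplies the morphisms of type $J$ by $\zeta_J$. Let $X,Y\in\cV$ have degrees $k$ and $0$. For endomorphisms $u$ of $X$ and $v$ of $Y$ in $\cV\rtimes_0H^+$, equation \eqref{eq:nat} gives
\[
c^2_{X,Y}\circ(u\otimes v)=(u\otimes\Phi^k(v))\circ c^2_{X,Y}.
\]
So for $X\in\cC_k$ and $Y\in\cC$, the double braiding is a morphism $X\otimes Y\to X\otimes\Phi^k(Y)$. When $\Phi^k(Y)=Y$, its trace is the entry $S^{(k)}_{X,Y}$ of the \emph{crossed $S$-matrix}.

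\begin{theorem}\label{thm:twisted}
Let $k\in\Z$. The object $X_\hh$, $\hh\in\cF$, is fixed by $\Phi^k$ if and only if $\hh\in\cF^k$. The matrix $\bS_k$ is square and unitary, and for all $\ff=(f,\alpha)\in\cF_k$ and $\hh=(h,\beta)\in\cF^k$,
\[
S^{(k)}_{X_\ff,X_\hh}=\eta_f\eta_h\,\frac{(\bS_k)_{\ff,\hh}}{\bS_{\ff_\spe,\ff_\spe}}.
\]
\end{theorem}

\begin{proof}
We have $\Phi^k(\pi_{h,\beta})=\pi_{h,\beta-k}$, which gives the first assertion. The second one is in Lemma \ref{lem:blocks}. The entry $S^{(k)}_{X_\ff,X_\hh}$ is the trace computed in Lemma \ref{lem:compare}. The family $\lambda$ of that lemma does not depend on $k$, and the proof of Theorem \ref{thm:main} shows that all its terms are $1$.
\end{proof}

\begin{thebibliography}{LTV}

\bibitem[AP]{AP} H.~H. Andersen and J.~Paradowski, \emph{Fusion categories arising from semisimple Lie algebras}, Comm. Math. Phys. 169 (1995).

\bibitem[AS]{AS} H.~H. Andersen and C.~Stroppel, \emph{Fusion rings for quantum groups}, Algebr. Represent. Theory 17 (2014).

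\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem[Ba]{Ba} P.~Bantay, \emph{The untwisted stabilizer in simple current extensions}, Phys. Lett. B 396 (1997).

\bibitem[BR]{BR} C.~Bonnaf\'e and R.~Rouquier, \emph{An asymptotic cell category for cyclic groups}, arXiv:1708.09730.

\bibitem[Br]{Br} A.~Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000).

\bibitem[Cu]{Cu} M.~Cuntz, \emph{Fusion algebras for imprimitive complex reflection groups}, J. Algebra 311 (2007), arXiv:math/0610842.

\bibitem[De]{De} T.~Deshpande, \emph{Modular categories, crossed S-matrices and Shintani descent}, arXiv:1506.03243.

\bibitem[FSS]{FSS} J.~Fuchs, A.~N. Schellekens and C.~Schweigert, \emph{A matrix $S$ for all simple current extensions}, Nuclear Phys. B 473 (1996).

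\bibitem[JS]{JS} A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv. Math. 102 (1993).

\bibitem[La1]{La1} A.~Lacabanne, \emph{Drinfeld double of quantum groups, tilting modules and $\Z$-modular data associated to complex reflection groups}, J. Comb. Algebra 4 (2020), arXiv:1807.00770.

\bibitem[La2]{La2} A.~Lacabanne, \emph{Slightly degenerate categories and $\Z$-modular data}, arXiv:1807.00766.

\bibitem[La3]{La3} A.~Lacabanne, \emph{Fourier matrices for $G(d,1,n)$ from quantum general linear groups}, arXiv:2011.11332.

\bibitem[La4]{La4} A.~Lacabanne, \emph{Crossed $S$-matrices and Fourier matrices for Coxeter groups with automorphism}, J. Algebra 558 (2020), arXiv:1902.07021.

\bibitem[LTV]{LTV} A.~Lacabanne, D.~Tubbenhauer and P.~Vaz, \emph{On Hecke and asymptotic categories for a family of complex reflection groups}, arXiv:2409.01005.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Exotic Fourier transform}, with an appendix by G.~Malle, Duke Math. J. 73 (1994).

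\bibitem[Ma]{Ma} G.~Malle, \emph{Unipotente Grade imprimitiver komplexer Spiegelungsgruppen}, J. Algebra 177 (1995).

\bibitem[Mi]{Mi} J.~Michel, \emph{The development version of the CHEVIE package of GAP3}, J. Algebra 435 (2015).

\bibitem[M\"u]{Mu} M.~M\"uger, \emph{Galois theory for braided tensor categories and the modular closure}, Adv. Math. 150 (2000).

\bibitem[We]{We} H.~Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. 92 (1988).

\end{thebibliography}

\end{document}
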